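\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Riesz sequences of optimal growth]{Riesz sequences of exponentials of optimal growth on fractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay, Han and Weber showed that the invariant measure $\mu$ of an affine iterated function system carries a Riesz basic sequence of exponentials of positive Beurling dimension. We determine how large such a sequence can be. Let $Q(r)$ be the largest mass that $\mu$ gives to a cube of radius $r$. We construct an almost orthonormal sequence which has, for every $h$, on the order of $1/Q(1/h)$ frequencies in $[-h,h]^d$; no Bessel sequence has more, up to a constant factor. The matrix, digits and weights are arbitrary, and overlaps are allowed. We also prove that for every non-atomic probability measure the largest Beurling dimension of a Riesz basic sequence is the upper $L^\infty$ dimension of the measure. For the middle third Cantor measure, we show that optimal growth cannot hold uniformly around all the frequencies.
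\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

Jorgensen and Pedersen \cite{JP98} found that no three exponentials $e_\lambda(x):=e^{2\pi i\lambda\cdot x}$ are mutually orthogonal with respect to the middle third Cantor measure $\mu_3$. Two later results show that much survives when orthogonality is relaxed:
\begin{enumerate}
\item the invariant measure of any integral affine iterated function system has a Riesz basic sequence of exponentials of positive Beurling dimension (Dutkay, Han and Weber \cite{DHW11});
\item if the maps are similarities, the weights are equal and there is no overlap, then this dimension can be made equal to the dimension of the fractal (Dutkay, Emami and Lai \cite{DEL21}).
\end{enumerate}
We remove all three restrictions in the second result. We also replace the dimension by the exact order of growth of the set of frequencies, at every scale.

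Throughout, $|x|$ is the maximum norm on $\br^d$, $I_h:=[-h,h]^d$, and $\widehat\mu(\xi):=\int\cj{e_\xi}\,d\mu$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{definition}
Let $\mu$ be a Borel probability measure on $\br^d$. A countable set $\Lambda\subset\br^d$ is a \emph{Bessel spectrum} for $\mu$, with bound $K$, if
\[\sum_{\lambda\in\Lambda}|\ip{f}{e_\lambda}|^2\le K\|f\|^2,\quad(f\in L^2(\mu)).\]
It is a \emph{frame spectrum} if this sum is also bounded below by a positive multiple of $\|f\|^2$. For $0<\eps<1$, it is an \emph{$\eps$-Riesz spectrum} if
\[(1-\eps)\sum_\lambda|c_\lambda|^2\le\Big\|\sum_\lambda c_\lambda e_\lambda\Big\|^2\le(1+\eps)\sum_\lambda|c_\lambda|^2\]
for all finitely supported $(c_\lambda)_{\lambda\in\Lambda}$. In that case the exponentials form a Riesz basic sequence, and $\Lambda$ is a Bessel spectrum with bound $1+\eps$.
\end{definition}

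\begin{definition}\cite{CKS08}
The \emph{Beurling dimension} of a non-empty set $\Lambda\subset\br^d$ is
\[\dim^+(\Lambda):=\limsup_{h\to\infty}\frac{\log\sup_{x}\#(\Lambda\cap(x+I_h))}{\log h}.\]
\end{definition}

\begin{definition}
The \emph{concentration function} and the \emph{upper $L^\infty$ dimension} of $\mu$ are
\[Q_\mu(r):=\sup_{x\in\br^d}\mu(x+I_r),\qquad s(\mu):=\limsup_{r\to0}\frac{\log Q_\mu(r)}{\log r}.\]
For a random vector $Y$ we write $Q_Y$ for the concentration function of its law.
\end{definition}

\begin{definition}\label{defifs}
Let $R$ be a real $d\times d$ matrix which is expansive, that is, all its eigenvalues have modulus greater than $1$. Let $B\subset\br^d$ be finite with $N:=\#B\ge2$, and let $(p_b)_{b\in B}$ be positive numbers with sum $1$. The invariant measure $\mu_{B,p}$ \cite{Hut81} of the maps $x\mapsto R^{-1}(x+b)$ with these weights is the law of
\[X:=\sum_{j\ge1}R^{-j}X_j,\]
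where the $X_j$ are independent and take the value $b$ with probability $p_b$.
\end{definition}

Upper bounds for the Beurling dimension of a Bessel spectrum were obtained for self-similar measures in \cite{DHSW11,HKTW18}. Shi \cite{Shi21} bounded it, for general measures, by the upper entropy dimension. For a family of self-affine measures, Li and Wu \cite{LW23} found the sharp bound for orthogonal sets and observed that it is smaller than the entropy dimension. The lower bounds in \cite{DHW11,DEL21} were motivated by the question whether $\mu_3$ has a frame spectrum. That question has now been answered in the negative by de Dios Pont, Liehr and Taylor \cite{DLT26}; see also \cite{FSW26}. So large Riesz basic sequences for $\mu_3$ cannot be extracted from a Fourier frame.

The purpose of this paper is to show that $Q_\mu$ governs the size of Riesz spectra. Theorem \ref{thmain} gives, for every $\mu=\mu_{B,p}$, an $\eps$-Riesz spectrum with $\#(\Lambda\cap I_h)\asymp1/Q_\mu(1/h)$ for all $h$. Up to a constant, this dominates every Bessel spectrum at every scale. To our knowledge this is new even for $\mu_3$. Theorem \ref{thgen} treats all non-atomic measures, provided the cubes may be translated, and shows that $s(\mu)$ is always the largest Beurling dimension. Theorem \ref{threg} shows that for $\mu_3$ the lower bound of Theorem \ref{thmain} cannot be imposed around every frequency.

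As in \cite{DEL21}, the frequencies are chosen by means of the theorem of Marcus, Spielman and Srivastava \cite{MSS15}. This readily gives the right number of frequencies at any one scale. The difficulty is to use all scales together without losing a logarithm, which for some measures is impossible (Remark \ref{remcircle}). We overcome it by showing that, for the convolution factors of $\mu_{B,p}$, the Fourier transform is typically exponentially smaller than the square root of the concentration function.

\section{Spectra of Optimal Growth}

Our main result is the following.

\begin{theorem}\label{thmain}
Let $R$, $B$, $p$ be as in Definition \ref{defifs} and let $\mu=\mu_{B,p}$. There is a constant $c=c(R,B,p)>0$ such that, for every $0<\eps<1$, the measure $\mu$ has an $\eps$-Riesz spectrum $\Lambda\subset\bz^d$ with
\begin{equation}\label{eqlower}
\#(\Lambda\cap I_h)\ge\frac{c\,\eps^3}{Q_\mu(1/h)},\quad(h>0).
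\end{equation}
Conversely, every Bessel spectrum $\Lambda$ for $\mu$ with bound $K$ satisfies
\begin{equation}\label{equpper}
\#(\Lambda\cap(x+I_h))\le\frac{4(6d)^dK}{Q_\mu(1/h)},\quad(x\in\br^d,\ h>0).
\end{equation}
In particular, the largest Beurling dimension of an $\eps$-Riesz spectrum, or of a Bessel spectrum, is $s(\mu)$, and $s(\mu)>0$.
\end{theorem}

We divide the proof into several lemmas, of which the first four hold for arbitrary measures. We shall often use that, for probability measures $\sigma$ and $\tau$,
\begin{equation}\label{eqQ}
Q_\sigma(tr)\le\lceil t\rceil^dQ_\sigma(r),\qquad 2^{-d}Q_\sigma(r)Q_\tau(r)\le Q_{\sigma*\tau}(r)\le Q_\sigma(r).
\end{equation}
The middle inequality follows from the first one and $Q_\sigma(r)Q_\tau(r)\le Q_{\sigma*\tau}(2r)$.

The first lemma is the test function argument of \cite{DHSW11,Shi21}.

\begin{lemma}\label{lemupper}
The bound \eqref{equpper} holds for every Borel probability measure $\mu$.
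\end{lemma}

\begin{proof}
Let $r=1/(6dh)$, $E=y+I_r$ and $f=\mathbf 1_Ee_x$. If $\lambda\in x+I_h$ and $z\in E$, then $|2\pi(x-\lambda)\cdot(z-y)|\le\pi/3$, so $|\ip f{e_\lambda}|\ge\mu(E)/2$. The Bessel inequality gives $\#(\Lambda\cap(x+I_h))\,\mu(E)\le4K$. Take the supremum over $y$ and use \eqref{eqQ}.
\end{proof}

Let $\nu_h$ be the uniform probability measure on $I_h$. Put
\[\varphi(\xi):=\prod_{i=1}^d\frac12\Big(\frac{\sin(\pi\xi_i/2)}{\pi\xi_i/2}\Big)^2,\qquad\varphi_h(\xi):=h^{-d}\varphi(\xi/h).\]
Then $\widehat\varphi(x)=\prod_i(1-2|x_i|)_+$. Since $\varphi\ge(2/\pi^2)^d$ on $I_1$, we have
\begin{equation}\label{eqfejer}
d\nu_h\le3^d\varphi_h(\xi)\,d\xi.
\end{equation}
The next lemma is a form of an estimate of Strichartz \cite{Str90}.

\begin{lemma}\label{lemavg}
If $Y$ is a random vector and $f$ is a square integrable random variable, then
\[\int\big|\E[f\,\cj{e_\xi(Y)}]\big|^2\,d\nu_h(\xi)\le3^dQ_Y(1/h)\,\E|f|^2.\]
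\end{lemma}

\begin{proof}
Let $(f',Y')$ be an independent copy of $(f,Y)$. By \eqref{eqfejer}, the integral is at most $3^d\,\E[f\cj{f'}\,\widehat\varphi(h(Y-Y'))]$. Now use $|ff'|\le(|f|^2+|f'|^2)/2$ and $0\le\widehat\varphi\le\mathbf 1_{I_1}$.
\end{proof}

We need a standard perturbation estimate; compare \cite{DHW14}.

\begin{lemma}\label{lempert}
Let $Y$ be a random vector and $\nu$ a measure on $\br^d$ such that
\[\int|\E[f\,\cj{e_\xi(Y)}]|^2\,d\nu(\xi)\le K\,\E|f|^2\]
for all square integrable $f$. Let $Z$ be a random vector with $|Z|\le a$, and let $\zeta:\br^d\to\br^d$ be a Borel map with $|\zeta|\le a'$ $\nu$-almost everywhere. Then
\[\int\big|\E\big[f\,\cj{e_\xi(Y)}\,(e_{\zeta(\xi)}(Z)-1)\big]\big|^2\,d\nu(\xi)\le K(e^{2\pi daa'}-1)^2\,\E|f|^2.\]
\end{lemma}

\begin{proof}
Expand $e_\zeta(Z)-1=\sum_{\alpha\ne0}(2\pi i\zeta)^\alpha Z^\alpha/\alpha!$ over multi-indices $\alpha$. Apply the hypothesis to each $Z^\alpha f$, and sum using the triangle inequality in $L^2(\nu)$.
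\end{proof}

For a vector $v$ in a Hilbert space, let $vv^*$ denote the operator $f\mapsto\ip fv v$. We use \cite[Theorem 1.4]{MSS15} in the following form.

\begin{theorem}[Marcus, Spielman and Srivastava]\label{thmss}
Let $v_1,\dots,v_n$ be independent random unit vectors in a Hilbert space, each taking finitely many values. If $\|\sum_i\E v_iv_i^*\|\le K$, then $\|\sum_iv_iv_i^*\|\le(1+\sqrt K)^2$ with positive probability.
\end{theorem}

The original statement assumes that the expectations sum to the identity. To reduce to it, pass to the span of the values, divide the vectors by $\sqrt K$, and add deterministic vectors of norm at most $1/\sqrt K$.

The next lemma is a variant of the selector theorems of Bownik and Londner \cite{BL19} and Bownik \cite{Bow24}, and the use of a complementary Gram matrix is taken from there. We include a short proof and make no attempt to optimize the power of $\eps$.

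\begin{lemma}\label{lemselect}
Let $\mu$ be a Borel probability measure, $0<\eps<1$ and $\delta:=\eps^3/1500$. Let $(\pi_i)$ be a countable family of compactly supported probability measures on $\br^d$, repetitions allowed, such that
\[\sum_i\int|\ip f{e_\xi}|^2\,d\pi_i(\xi)\le\delta\|f\|^2,\quad(f\in L^2(\mu)).\]
Then there are distinct points $\lambda_i\in\operatorname{supp}\pi_i$ which form an $\eps$-Riesz spectrum for $\mu$.
\end{lemma}

\begin{proof}
We look for $\lambda_i$ such that every finite principal submatrix of the Gram matrix of $(e_{\lambda_i})$ lies between $(1-\eps)I$ and $(1+\eps)I$. This forces the points to be distinct. These are closed conditions on the compact space $\prod_i\operatorname{supp}\pi_i$, so we may assume that the family is finite. The map $\xi\mapsto e_\xi e_\xi^*$ is norm continuous. So, at the cost of replacing $\delta$ by $2\delta$, we may also assume that each $\pi_i$ has finite support.

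Put $\eta=\eps/3$ and $r=\lceil2/\eta\rceil\le3/\eta$, so that $2\delta r\le\eta^2/9$. Apply Theorem \ref{thmss} to $r$ independent samples from each $\pi_i$. We get points $\lambda_{i,l}\in\operatorname{supp}\pi_i$, $1\le l\le r$, whose exponentials have a Gram matrix $G$ with $\|G\|\le(1+\eta/3)^2\le1+\eta$.

The matrix $G':=\eta^{-1}((1+\eta)I-G)$ is positive semidefinite, has unit diagonal and has norm at most $2/\eta$. Hence it is the Gram matrix of unit vectors $w_{i,l}$ with $\|\sum w_{i,l}w_{i,l}^*\|\le2/\eta$. Choose the indices $l(i)$ independently and uniformly in $\{1,\dots,r\}$. Theorem \ref{thmss} applies to the vectors $w_{i,l(i)}$ with $K=1$. So for some choice the corresponding principal submatrix of $G'$ has norm at most $4$. The same submatrix of $G$ then lies between $(1-3\eta)I$ and $(1+\eta)I$.
\end{proof}

For the rest of this section $\mu=\mu_{B,p}$. Translating $B$ only translates $\mu$, so we assume $0\in B$. Constants $c,C,C_0,\dots$ depend only on $R,B,p$. Fix $C_0\ge1$ and $0<\gamma<1$ with $|R^{-k}x|\le C_0\gamma^k|x|$ for all $k\ge0$. For $n\ge0$ put
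\[r_n:=\max_{b\in B}|R^{-n}b|,\qquad h_n:=1/r_n.\]
With $\|R\|$ the operator norm for $|\cdot|$, we have
\begin{equation}\label{eqrn}
r_{n+k}\le C_0\gamma^kr_n,\qquad r_n\le\|R\|\,r_{n+1}.
\end{equation}
For a finite set $J$ of positive integers, let $\sigma_J$ be the law of $\sum_{j\in J}R^{-j}X_j$.

\begin{lemma}\label{lempos}
We have $Q_\mu(r)\le Cr^t$ for some $t>0$.
\end{lemma}

\begin{proof}
Choose $L$ so large that $|\sum_{i\ge1}R^{-Li}v_i|\le|v|/2$ for all $v_i\in B-B$ and all non-zero $v\in B-B$. Consider two distinct strings $(b_1,\dots,b_n)$ of digits. Looking at the first place where they differ, we see that the points $\sum_{i\le n}R^{-Li}b_i$ are at distance at least $c\|R\|^{-Ln}$. Apply \eqref{eqQ} to the convolution factor $\sigma_{\{L,2L,\dots,nL\}}$ of $\mu$. This gives $Q_\mu(c\|R\|^{-Ln}/3)\le(\max_bp_b)^n$ for all $n$.
\end{proof}

By Lemma \ref{lemavg}, the mean of $|\widehat{\sigma_J}|$ over $I_{h_n}$ is at most $3^{d/2}Q_{\sigma_J}(r_n)^{1/2}$. The key step is an exponential improvement of this bound.

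\begin{lemma}\label{lemkey}
There are constants $C$ and $0<\theta<1$ with the following property. For all integers $0\le k\le n$ there is a set $J=J(n,k)$ of integers in $(n-k,n]$ such that
\[\int|\widehat{\sigma_J}|\,d\nu_{h_n}\le C\theta^k\,Q_{\sigma_J}(r_n)^{1/2}.\]
\end{lemma}

\begin{proof}
For bounded $k$ we can take $J=\emptyset$, so we assume that $k$ is larger than a suitable constant. Write $h=h_n$, $V=B+B-B-B$ and $|v|_j=h|R^{-j}v|$. Note that $V$ contains $B$ and $B-B$.

\emph{Step 1: the choice of $J$.} We have $|v|_{j+l}\le C_0\gamma^l|v|_j$. Therefore, for $a>0$ and $M\ge1$,
\begin{equation}\label{eqcount}
\#\{j:a\le|v|_j\le Ma\}\le1+\frac{\log(C_0M)}{\log(1/\gamma)}.
\end{equation}
Put $\beta=\log(1/\gamma)/(4\#V)$ and $\kappa=e^{-\beta k}$. We may assume $\kappa<\min(1/2,1/C_0)$. Discard each $j\in(n-k,n]$ for which $\kappa<|v|_j<1$ for some $v\in V$. By \eqref{eqcount}, at most $k/4+C\le k/2$ indices are discarded.

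Say that two distinct indices $j,j'$ conflict if $1/3\le|v|_j/|v'|_{j'}\le3$ for some non-zero $v,v'\in V$. By \eqref{eqcount}, each index conflicts with at most $\Delta$ others, where $\Delta$ is a constant. Put $C_1=2+\sqrt N$, and fix $\beta'>0$ with
\[\beta'\le\frac1{2(\Delta+1)},\qquad(C_1\sqrt N)^{\beta'}\le e^{\beta/2}.\]
Choose greedily a set $J$ of $\lfloor\beta'k\rfloor$ remaining indices, no two of which conflict. For any $v_j\in V$, $j\in J$, the non-zero numbers $|v_j|_j$, listed in decreasing order, drop by a factor of more than $3$ at each step. Hence
\begin{equation}\label{eqlac}
\frac12\max_{j\in J}|v_j|_j\le h\Big|\sum_{j\in J}R^{-j}v_j\Big|\le\frac32\max_{j\in J}|v_j|_j.
\end{equation}

\emph{Step 2: a lower bound for the concentration function.} Let $j\in J$. Call $v\in V$ \emph{$j$-small} if $|v|_j\le\kappa$; otherwise $|v|_j\ge1$. Since $2\kappa<1$, an element of $V$ which is a sum or difference of two $j$-small vectors is $j$-small. So the condition that $b-b'$ be $j$-small is an equivalence relation on $B$. By \eqref{eqrn} we have $\max_b|b|_j=r_j/r_n\ge1/C_0>\kappa$. Thus some digit $b^*$ is not equivalent to $0$.

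Let $q_j$ be the largest probability of an equivalence class, and let $a_j$ be the sum of the squares of these probabilities. Then $1/N\le a_j\le q_j\le\sqrt{a_j}$. Suppose that, for each $j\in J$, the digit $X_j$ falls in a prescribed class. By \eqref{eqlac}, the sum $\sum_{j\in J}R^{-j}X_j$ then lies within $\frac32\kappa r_n\le r_n$ of a fixed point. Prescribing the heaviest classes gives
\begin{equation}\label{eqQJ}
Q_{\sigma_J}(r_n)\ge\prod_{j\in J}q_j\ge\prod_{j\in J}a_j.
\end{equation}

\emph{Step 3: a majorant for one factor.} We have $\widehat{\sigma_J}=\prod_{j\in J}m_j$, where $m_j(\xi)=\sum_bp_b\,\cj{e_\xi(R^{-j}b)}$. For $0\le t\le1$ and $0<a\le1$,
\[\sqrt a+\frac{t-a}{2\sqrt a}-\sqrt t=\frac{(t-a)^2}{2\sqrt a(\sqrt t+\sqrt a)^2}\ge\frac{(t-a)^2}8.\]
Consequently
\[|m_j|\le P_j:=\sqrt{a_j}+\frac{|m_j|^2-a_j}{2\sqrt{a_j}}-\frac{(|m_j|^2-a_j)^2}{8}.\]
Expanding, we get $P_j(\xi)=\sum_{v\in V}c_j(v)\,\cj{e_\xi(R^{-j}v)}$ with $\sum_v|c_j(v)|\le C_1$. Let $w_j$ be the sum of the $c_j(v)$ over the $j$-small $v$.

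Let $Y_1,\dots,Y_4$ be independent copies of $X_j$. For $|m_j|^2$, the sum of the coefficients of the $j$-small vectors is the probability that $Y_1-Y_2$ is $j$-small, which is $a_j$. For $|m_j|^4$, it is the probability $u_j$ that $Y_1-Y_2+Y_3-Y_4$ is $j$-small. Therefore
\[w_j=\sqrt{a_j}-\tfrac18(u_j-a_j^2).\]
The event defining $u_j$ contains the event that $Y_1-Y_2$ and $Y_3-Y_4$ are both $j$-small. It also contains the disjoint event $(Y_1,Y_2,Y_3,Y_4)=(b^*,0,0,b^*)$. So $u_j\ge a_j^2+p_*^4$, where $p_*=\min_bp_b$. On the other hand, once $Y_2,Y_3,Y_4$ are fixed, the event confines $Y_1$ to one class, so $u_j\le q_j\le\sqrt{a_j}$. It follows that
\begin{equation}\label{eqw}
0\le w_j\le\theta_0\sqrt{a_j},\qquad\theta_0:=1-p_*^4/8.
\end{equation}

\emph{Step 4: integration.} We have
\[\int|\widehat{\sigma_J}|\,\varphi_h\,d\xi\le\int\varphi_h\prod_{j\in J}P_j\,d\xi=\sum_{(v_j)\in V^J}\widehat\varphi\Big(h\sum_{j\in J}R^{-j}v_j\Big)\prod_{j\in J}c_j(v_j).\]
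If some $v_j$ is not $j$-small, then the value of $\widehat\varphi$ is $0$, by \eqref{eqlac}. Otherwise it differs from $1$ by at most $3d\kappa$, again by \eqref{eqlac}. By \eqref{eqw} and $a_j\ge1/N$, the sum is therefore at most
\[\prod_{j\in J}w_j+3d\kappa\,C_1^{\#J}\le\Big(\theta_0^{\lfloor\beta'k\rfloor}+3d\,e^{-\beta k/2}\Big)\prod_{j\in J}\sqrt{a_j}.\]
The lemma follows from \eqref{eqQJ} and \eqref{eqfejer}.
\end{proof}

We can now make the different scales almost orthogonal, by removing at most half of each cube $I_{h_n}$. We work on the probability space $\Omega$ of digit sequences and identify $f\in L^2(\mu)$ with $f(X)\in L^2(\Omega)$. This is why overlaps play no role.

\begin{lemma}\label{lembessel}
There are probability measures $\pi_n$ supported in $I_{h_n}$, $n\ge0$, such that
\[\sum_{n\ge0}\frac1{Q_\mu(r_n)}\int\big|\E[f\,\cj{e_\xi(X)}]\big|^2\,d\pi_n(\xi)\le C\,\E|f|^2,\quad(f\in L^2(\Omega)).\]
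\end{lemma}

\begin{proof}
Let $G_n$ be the set of $\xi\in I_{h_n}$ such that
\[|\widehat{\sigma_{J(n,k)}}(\xi)|\le A\theta^{k/2}Q_{\sigma_{J(n,k)}}(r_n)^{1/2}\quad\text{for all }0\le k\le n.\]
By Lemma \ref{lemkey} and Markov's inequality, $\nu_{h_n}(G_n)\ge1-CA^{-1}\sum_k\theta^{k/2}$. Fix the constant $A$ so that this is at least $1/2$. Let $\pi_n$ be the normalized Lebesgue measure on $G_n$, so that $\pi_n\le2\nu_{h_n}$. Write $Tf(\xi)=\E[f\,\cj{e_\xi(X)}]$, and let $\|\cdot\|_n$ be the norm of $L^2(\pi_n/Q_\mu(r_n))$. Lemma \ref{lemavg} gives
\begin{equation}\label{eqone}
\|Tf\|_n^2\le2\cdot3^d\,\E|f|^2.
\end{equation}

Let $\mathcal F_l$ be the $\sigma$-algebra generated by $X_1,\dots,X_l$. Write $f$ as the orthogonal sum $\sum_{l\ge0}f_l$, where $f_0=\E f$ and $f_l=\E(f|\mathcal F_l)-\E(f|\mathcal F_{l-1})$ for $l\ge1$.

Suppose first that $l\le n$. Put $k=n-l$, $J=J(n,k)$, $Z=\sum_{j\in J}R^{-j}X_j$ and $Y=X-Z$. All elements of $J$ exceed $l$, so $Z$ is independent of the pair $(f_l,Y)$. Thus
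\[Tf_l(\xi)=\widehat{\sigma_J}(\xi)\,\E[f_l\,\cj{e_\xi(Y)}].\]
By the definition of $G_n$, Lemma \ref{lemavg} and \eqref{eqQ},
\[\|Tf_l\|_n^2\le2\cdot3^dA^2\theta^{k}\,\frac{Q_Z(r_n)Q_Y(r_n)}{Q_\mu(r_n)}\,\E|f_l|^2\le C\theta^{n-l}\,\E|f_l|^2.\]

Suppose now that $l>n$, and put $Z=\sum_{j\ge l}R^{-j}X_j$. By \eqref{eqrn}, $|Z|\le C\gamma^{l-n}r_n$. Since $X-Z$ is $\mathcal F_{l-1}$-measurable, $\E[f_l\,\cj{e_\xi(X-Z)}]=0$. Hence
\[Tf_l(\xi)=-\E\big[f_l\,\cj{e_\xi(X)}\,(e_\xi(Z)-1)\big].\]
We have $|\xi|\le1/r_n$ on $G_n$. So \eqref{eqone} and Lemma \ref{lempert}, with $\zeta(\xi)=\xi$, give
\[\|Tf_l\|_n^2\le C\gamma^{2(l-n)}\,\E|f_l|^2.\]

With $\vartheta=\max(\sqrt\theta,\gamma)<1$, we obtain $\|Tf\|_n\le C\sum_l\vartheta^{|n-l|}(\E|f_l|^2)^{1/2}$. Young's inequality for sequences finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By Lemmas \ref{lemupper} and \ref{lempos}, it remains to construct $\Lambda$.

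Let $[\xi]\in\bz^d$ be obtained by rounding each coordinate of $\xi$ towards zero. Let $\pi_n'$ be the image of $\pi_n$ under this map; it is supported in $\bz^d\cap I_{h_n}$. Apply Lemma \ref{lempert} with $\nu=\sum_n\pi_n/Q_\mu(r_n)$, $Y=Z=X$ and $\zeta(\xi)=\xi-[\xi]$. It shows that Lemma \ref{lembessel} holds for the measures $\pi_n'$, with some constant $C_2$.

Now apply Lemma \ref{lemselect} to the family in which $\pi'_n$ occurs $\lfloor\delta/(C_2Q_\mu(r_n))\rfloor$ times. We get an $\eps$-Riesz spectrum $\Lambda'\subset\bz^d$ with at least that many points in $I_{h_n}$, for every $n$. It is infinite by Lemma \ref{lempos}.

For $h\ge h_0$, let $n$ be the largest index with $h_n\le h$. Then $h<h_{n+1}\le\|R\|h_n$, so $Q_\mu(r_n)\le CQ_\mu(1/h)$. Therefore
\[\#(\Lambda'\cap I_h)\ge\lfloor c_1\eps^3/Q_\mu(1/h)\rfloor\]
for a constant $c_1>0$. If we take $c_1<Q_\mu(r_0)$, this also holds for $h<h_0$, because the right side is then $0$.

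Finally, let $\lambda_0$ be an element of $\Lambda'$ of least norm, and put $\Lambda=\Lambda'-\lambda_0$. This is again an $\eps$-Riesz spectrum, and
\[\#(\Lambda\cap I_{2h})\ge\max\{1,\#(\Lambda'\cap I_h)\}\ge\frac{c_1\eps^3}{2Q_\mu(1/h)}.\]
By \eqref{eqQ}, this implies \eqref{eqlower}.
\end{proof}

\begin{corollary}\label{corsim}
Suppose that $R$ is an integer matrix equal to $\rho$ times an orthogonal matrix, and that $B\subset\bz^d$. Put $s=s(\mu)$. Then $Q_\mu(r)\asymp r^s$ for $r\le1$, and the spectrum of Theorem \ref{thmain} satisfies $\#(\Lambda\cap I_h)\asymp h^s$ for $h\ge1$. If the digits are incongruent modulo $R\bz^d$, then $s=\log_\rho(1/\max_bp_b)$.
\end{corollary}

\begin{proof}
Let $\alpha_n$ be the largest mass of an atom of $\sigma_{\{1,\dots,n\}}$. This measure is carried by $R^{-n}\bz^d$. The remaining terms of $X$ add up to at most $C\rho^{-n}$, and a cube of that size contains a bounded number of points of $R^{-n}\bz^d$. Hence $Q_\mu(\rho^{-n})\asymp\alpha_n$ and $\alpha_n\alpha_k\le\alpha_{n+k}\le C\alpha_n\alpha_k$. Fekete's lemma, applied to $\alpha_n$ and to $C\alpha_n$, gives $\alpha_n\asymp\rho^{-sn}$. For incongruent digits, $\alpha_n=(\max_bp_b)^n$.
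\end{proof}

\begin{remark}
Almost orthogonal sets can have larger dimension than all orthogonal ones. Take $R=\operatorname{diag}(3,9)$, $B=\{(0,0),(1,0),(0,1)\}$ and equal weights. Up to boundedly many choices, a square of side $9^{-n}$ prescribes $X_1,\dots,X_n$ and the first coordinates of $X_{n+1},\dots,X_{2n}$. So $Q_\mu(9^{-n})\asymp3^{-n}(2/3)^n$, and $s(\mu)=1-\frac12\log_32>\frac12$. By \cite{LW23}, every orthogonal set of exponentials for this measure has Beurling dimension at most $\frac12$.
\end{remark}

\section{Spectra for Arbitrary Measures}

If $\mu$ has an atom, then all its Bessel spectra are finite, by Lemma \ref{lemupper}. For every other measure, that lemma is sharp at all large scales simultaneously.

\begin{theorem}\label{thgen}
Let $\mu$ be a non-atomic Borel probability measure on $\br^d$ and let $0<\eps<1$. Let $\omega_n\ge0$ satisfy $\sum_{n\ge0}\omega_n\le1$. Then $\mu$ has an $\eps$-Riesz spectrum $\Lambda$ such that
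\begin{align}
\sup_x\#(\Lambda\cap(x+I_h))&\ge\frac{c_d\,\eps^3}{Q_\mu(1/h)},&&(h\ge1),\label{eqgen1}\\
\#(\Lambda\cap I_{2^n})&\ge\Big\lfloor\frac{c_d\,\eps^3\omega_n}{Q_\mu(2^{-n})}\Big\rfloor,&&(n\ge0),\label{eqgen2}
\end{align}
where $c_d>0$ depends only on $d$.
\end{theorem}

\begin{proof}
Since $\mu$ has no atoms, $Q_\mu(r)\to0$ as $r\to0$. Define positive operators on $L^2(\mu)$ by
\[S_n:=\frac1{Q_\mu(2^{-n})}\int e_\xi e_\xi^*\,d\nu_{2^n}(\xi).\]
They have finite trace, so they are compact, and $\|S_n\|\le3^d$ by Lemma \ref{lemavg}. Let $M_t$ be multiplication by $e_t$. Translating $\nu_{2^n}$ by $t$ replaces $S_n$ by $M_tS_nM_t^*$.

Let $(g_l)$ be a dense sequence in $L^2(\mu)$. By Lemma \ref{lemavg}, the mean of $\sum_{l\le k}|\ip{g_l}{e_\xi}|^2$ over $I_h$ tends to $0$ as $h\to\infty$. So there are points $t_k$ with $|\ip{g_l}{e_{t_k}}|\le1/k$ for all $l\le k$. The $g_l$ are also dense in $L^1(\mu)$, and therefore $M_{t_k}\to0$ in the weak operator topology. It follows that $\|A^{1/2}M_{t_k}S^{1/2}\|\to0$ for any compact positive operators $A$ and $S$. Moreover,
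\[\|A+M_tSM_t^*\|\le\max(\|A\|,\|S\|)+\|A^{1/2}M_tS^{1/2}\|,\]
as one sees by comparing $WW^*$ and $W^*W$ for the row operator $W=(A^{1/2},M_tS^{1/2})$. We can therefore choose points $x_0,x_1,\dots$ inductively so that all partial sums of $\sum_nM_{x_n}S_nM_{x_n}^*$ have norm at most $3^d+1$. Then
\[\sum_nM_{x_n}S_nM_{x_n}^*+\sum_n\omega_nS_n\le3^{d+1}I.\]

Put $y_n=3^{-d-1}\delta/Q_\mu(2^{-n})$. Apply Lemma \ref{lemselect} to the family which contains, for each $n$, $\lfloor y_n\rfloor$ copies of the translate of $\nu_{2^n}$ by $x_n$ and $\lfloor\omega_ny_n\rfloor$ copies of $\nu_{2^n}$. The resulting spectrum $\Lambda$ is infinite and satisfies \eqref{eqgen2}. If $2^n\le h<2^{n+1}$, the left side of \eqref{eqgen1} is at least $\max(1,\lfloor y_n\rfloor)\ge y_n/2$. Since $Q_\mu(2^{-n})\le2^dQ_\mu(1/h)$, this proves \eqref{eqgen1}.
\end{proof}

\begin{corollary}
Let $\mu$ be a non-atomic Borel probability measure on $\br^d$ and let $0<\eps<1$. The Beurling dimensions of the infinite $\eps$-Riesz spectra of $\mu$ fill exactly the interval $[0,s(\mu)]$, and so do those of its infinite Bessel spectra. If $\mu$ has a frame spectrum, then the largest Beurling dimension of a frame spectrum is $s(\mu)$.
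\end{corollary}

\begin{proof}
By Lemma \ref{lemupper}, no Bessel spectrum has dimension above $s(\mu)$. The spectrum $\Lambda$ of Theorem \ref{thgen} has dimension $s(\mu)$. Its union with a frame spectrum is again a frame spectrum, which proves the last claim. A sufficiently sparse infinite subset of $\Lambda$ has dimension $0$.

Let $0<t<s(\mu)$. Choose $\Lambda'\subset\Lambda$ maximal under inclusion, subject to $\#(\Lambda'\cap D)\le\lceil\ell^t\rceil$ for all half-open dyadic cubes $D$ of side $\ell\ge1$. Then $\dim^+(\Lambda')\le t$, and each point of $\Lambda\setminus\Lambda'$ lies in a cube for which equality holds. If these cubes had bounded size, $\Lambda$ would lie within a bounded distance of $\Lambda'$. By Lemma \ref{lemupper}, this would give $\dim^+(\Lambda)\le t$, which is false. So equality holds for arbitrarily large cubes, and $\dim^+(\Lambda')=t$.
\end{proof}

\begin{remark}\label{remcircle}
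The summability of $(\omega_n)$ cannot be weakened. Let $\mu$ be the normalized arc length on the unit circle, so that $Q_\mu(r)\asymp r$ for $r\le1$. Iosevich, Lai, Liu and Wyman \cite[Theorem 1.4 and Section 3]{ILLW22} proved that every Bessel spectrum for $\mu$ satisfies $\sum_{\lambda\in\Lambda\setminus\{0\}}|\lambda|^{-1}<\infty$. Hence $\sum_n2^{-n}\#(\Lambda\cap I_{2^n})<\infty$, and \eqref{eqgen2} forces $\sum_n\omega_n<\infty$. In particular, \eqref{eqlower} fails for this measure.
\end{remark}

\section{Regular Spectra for Cantor Measures}

The upper bound \eqref{equpper} is uniform in the center of the cube, while \eqref{eqlower} is centered at the origin. One may ask for a spectrum which satisfies the lower bound around each of its points. We answer this question for the Cantor measures with integer base.

\begin{theorem}\label{threg}
Let $R\ge3$ be an integer, $B=\{0,1\}$, $p_0=p_1=\frac12$ and $s=\log_R2$. The measure $\mu=\mu_{B,p}$ has a non-empty Bessel spectrum $\Lambda$ such that, for some $c>0$,
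\begin{equation}\label{eqreg}
\#(\Lambda\cap(\lambda+I_h))\ge ch^s,\quad(\lambda\in\Lambda,\ h\ge1),
\end{equation}
if and only if $R$ is even.
\end{theorem}

Put
\[\Phi_l(\xi):=\prod_{j=1}^l\cos^2(\pi\xi/R^j),\qquad\Phi:=|\widehat\mu|^2=\lim_{l\to\infty}\Phi_l,\]
so that $\Phi(\xi)=\Phi_l(\xi)\Phi(\xi/R^l)$. Testing the Bessel inequality on $e_\lambda$, we see that a Bessel spectrum with bound $K$ satisfies
\begin{equation}\label{eqrow}
\sum_{\lambda'\in\Lambda}\Phi(\lambda-\lambda')\le K,\quad(\lambda\in\Lambda).
\end{equation}
We show that, for odd $R$, each scale contributes a definite amount to this sum. The argument combines Welch's bound \cite{Wel74} with a splitting of the digits into two blocks, in the spirit of the straight-line bound of coding theory \cite{SGB67}.

\begin{lemma}\label{lemscale}
Let $R$ be odd, and let $\Lambda$ be a Bessel spectrum with bound $K$ which satisfies \eqref{eqreg}. There are an integer $k\ge1$ and $\eta>0$ such that, for all $l\ge0$ and $\lambda_0\in\Lambda$,
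\[\sum_{\substack{\lambda,\lambda'\in\Lambda\cap(\lambda_0+I_{R^{l+k}})\\|\lambda-\lambda'|>R^l}}\Phi(\lambda-\lambda')\ge\eta\,2^l.\]
\end{lemma}

\begin{proof}
Since $R$ is odd, all zeros of $\Phi$ lie in $R(\bz+\frac12)$. In particular $\eta_0:=\min_{[-1,1]}\Phi>0$. Choose $k$ with $c2^k/3\ge K/\eta_0+1$. Let $\eta>0$ be the minimum of $\Phi$ on the compact set
\[H:=\{x:|x|\le2R^k,\ \operatorname{dist}(x/R,\bz)\le1/3\}.\]
Split $\Lambda\cap(\lambda_0+I_{R^{l+k}})$ into three classes, according to the third of $[0,1)$ which contains the fractional part of $\lambda/R^{l+1}$. Let $E$ be the largest class. Then $(E-E)/R^l\subset H$, and $\#E\ge(K/\eta_0+1)2^l$ by \eqref{eqreg}.

Let $G$ be the Gram matrix of $(e_\lambda)_{\lambda\in E}$ in $L^2(\sigma_{\{1,\dots,l\}})$. Its rank is at most $2^l$, so
\[\sum_{\lambda,\lambda'\in E}\Phi_l(\lambda-\lambda')=\operatorname{tr}G^2\ge\frac{(\operatorname{tr}G)^2}{2^l}\ge(K/\eta_0+1)\,\#E.\]
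For pairs with $|\lambda-\lambda'|\le R^l$ we have $\Phi_l(\lambda-\lambda')\le\Phi(\lambda-\lambda')/\eta_0$. By \eqref{eqrow}, these pairs contribute at most $K\#E/\eta_0$. The other pairs thus contribute at least $\#E\ge2^l$, and for each of them $\Phi(\lambda-\lambda')\ge\eta\,\Phi_l(\lambda-\lambda')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threg}]
For even $R$ we use the orthonormal set of \cite{JP98}, which consists of the finite sums $\sum_{j\ge1}\epsilon_jR^j/2$ with $\epsilon_j\in\{0,1\}$. Changing $\epsilon_1,\dots,\epsilon_n$ produces $2^n$ points within distance $R^n$ of a given one. So \eqref{eqreg} holds.

Let $R$ be odd, and suppose that a Bessel spectrum $\Lambda$ satisfies \eqref{eqreg}. Below, the constants may depend on $\Lambda$, but not on $n$ or $l$. By Lemma \ref{lemupper} and Corollary \ref{corsim},
\begin{equation}\label{equp2}
\#(\Lambda\cap(x+I_h))\le Ch^s,\quad(x\in\br,\ h\ge1).
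\end{equation}
We may translate $\Lambda$ so that $0\in\Lambda$. Let $k$ be as in Lemma \ref{lemscale}, let $n>k$, and put $\Lambda_n=\Lambda\cap I_{2R^n}$.

For $0\le l\le n-k$, choose a maximal subset of $\Lambda\cap I_{R^n}$ whose points are more than $2R^{l+k}$ apart. By \eqref{eqreg} and \eqref{equp2}, it has at least $c'2^{n-l}$ points. The intervals of radius $R^{l+k}$ around these points are disjoint and lie in $I_{2R^n}$. Applying Lemma \ref{lemscale} to each of them gives
\[\sum_{\substack{\lambda,\lambda'\in\Lambda_n\\R^l<|\lambda-\lambda'|\le2R^{l+k}}}\Phi(\lambda-\lambda')\ge c'\eta\,2^n.\]
Now sum over $l$. Each pair is counted at most $k+1$ times, so \eqref{eqrow} and \eqref{equp2} give
\[\frac{n-k+1}{k+1}\,c'\eta\,2^n\le K\,\#\Lambda_n\le2CK\,2^n.\]
This is false for large $n$.
\end{proof}

We end by returning to the middle third Cantor measure $\mu_3$, which is a dilate of the measure in Theorem \ref{threg} with $R=3$. Put $s=\log2/\log3$. For every $0<\eps<1$, Corollary \ref{corsim} provides an $\eps$-Riesz spectrum of integers for $\mu_3$ with $\#(\Lambda\cap[-h,h])\asymp h^s$ for all $h\ge1$. This is the growth rate that Lemma \ref{lemupper} would allow for an orthonormal basis, although no three exponentials are mutually orthogonal. By Theorem \ref{threg}, no Bessel spectrum for $\mu_3$ has this growth uniformly around all of its points.

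\end{document}
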